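\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{mainquestion*}{Main Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\forces}{\Vdash}
\newcommand{\of}{\subseteq}
\newcommand{\Vopenka}{Vop\v{e}nka}

\title[$V$ need not be class-generic over $\HOD$]{A short proof that the universe need not be a class-forcing extension of $\HOD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Reitz proved that if $\ZFC$ is consistent, then some model of $\ZFC$ cannot be obtained from its $\HOD$ by definable class forcing with definable forcing relations. We give a short proof that uses no truth predicates and no coding. A single density argument shows that such forcing over $M$ can never make definable an unbounded class of ordinals $\kappa$ with $V_\kappa^M\prec M$. By reflection, Easton's theorem and compactness, there is a model of $\HOD=L$ in which the failures of the $\GCH$ mark out just such a class for $L$. The proof applies to the mantle as well.
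\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of \Vopenka\ says that each individual set is within reach of forcing over $\HOD$.

\begin{theorem}[\Vopenka; see {\cite[theorem~15.46]{Jech}}]
Every set of ordinals lies in a set-forcing extension of $\HOD$.
\end{theorem}

One would like to know whether a single class forcing can reach all the sets at once.

\begin{mainquestion*}
Is every model of $\ZFC$ obtained from its $\HOD$ by class forcing?
\end{mainquestion*}

S.~Friedman~\cite{Friedman2012} showed that the answer is yes if the forcing may be defined from an additional predicate on $\HOD$, itself definable in $V$. Hamkins and Reitz showed that without the predicate the answer is no.

\begin{maintheorem*}[Hamkins and Reitz~\cite{HamkinsReitz}]
Assume that $\ZFC$ is consistent. Then there is a model $N\models\ZFC$ such that $N$ is not a generic extension of $\HOD^N$ by any class forcing which, together with its forcing relations, is definable in $\HOD^N$.
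\end{maintheorem*}

Here and below, definitions may use parameters.

The proof in~\cite{HamkinsReitz} equips a nonstandard model of $V=L$ with a partial truth predicate, forces over the expanded structure to code that predicate, and then uses the uniqueness of truth to contradict Tarski's theorem. In this article we shall see that there is no need to code anything. It is enough that the failures of the $\GCH$ be unbounded and very sparse, because class forcing cannot make a class that sparse: below any condition, the first possible member beyond that condition comes too soon.

Let us record what is borrowed. The plan of forcing over $L$ with a homogeneous Easton product, so as to keep $\HOD=L$, is that of Hamkins and Reitz, who also use compactness to reach the optimal hypothesis. Obtaining the scheme $V_\kappa\prec V$ from reflection and compactness is a familiar device, used for instance by Feferman~\cite{Feferman}. Ordinals of this kind appear in an earlier nongenericity proof of Friedman~\cite{Friedman1999}, which works with $0^\sharp$ and satisfaction predicates. Our density argument is a relative of the classical proof that Cohen forcing adds no dominating real.

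Section~\ref{Section.Background} recalls the textbook material we need, and section~\ref{Section.Main} proves the main theorem. The last two sections, on which the proof does not depend, discuss the argument and adapt it to transitive models and to the mantle.

\section{Some forcing background}\label{Section.Background}

Models need not be well-founded. We say that $N$ is a \emph{class-forcing extension} of its inner model $M$ if $N=M[G]$, where $G$ is a filter on a forcing notion $\P$ such that
\begin{itemize}
\item $\P$ is definable in $M$, as is the relation $p\forces\varphi(\vec\tau)$ for each formula $\varphi$, and
\item $G$ meets every dense subclass of $\P$ that is definable in $M$.
\end{itemize}
This is the notion in the main theorem. We do not assume that $\P$ is tame or that $G$ is definable in $N$. We shall use only that forcing persists to stronger conditions, and that a statement holds in $M[G]$ exactly when some condition in $G$ forces it; see~\cite[section~3]{GHHSW} or~\cite{HKLNS}.

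Our models come from Easton's theorem (\cite{Easton}, \cite[theorem~15.18]{Jech}), which is the following. Let $M$ be a countable model of $\ZFC+\GCH$, and let $F$ be a definable nondecreasing function from the infinite regular cardinals of $M$ to its cardinals, with $\operatorname{cf}F(\lambda)>\lambda$. Then the Easton-support product $\prod_\lambda\Add(\lambda,F(\lambda))$ has definable forcing relations, and its generic extensions satisfy $\ZFC$, have the same cardinals as $M$, and satisfy $2^\lambda=F(\lambda)$ for all regular $\lambda$. We need a well-known special case, whose proof we include for completeness. Let
$$S=\{\,\kappa\mid \kappa\text{ is an infinite cardinal and }2^{\kappa^+}>\kappa^{++}\,\}.$$

\begin{theorem}\label{Theorem.Easton}
If $M\models\ZFC+V=L$ is countable and $C$ is a definable class of infinite cardinals of $M$, then $M$ has an extension $M[G]\models\ZFC$ in which $S=C$ and $\HOD=L=M$.
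\end{theorem}

\begin{proof}
Apply Easton's theorem with $F(\kappa^+)=\kappa^{+++}$ for $\kappa\in C$ and $F(\lambda)=\lambda^+$ otherwise. In $M[G]$ we have $S=C$ and $M=L\of\HOD$. Any two conditions can be made compatible by an automorphism that flips a set of bits, so the trivial condition decides every statement about check names. If $x\in\HOD^{M[G]}$ and $x\of M$, then for some formula $\varphi$ and ordinals $\alpha,\gamma$ we therefore have $x=\{\,y\in V_\alpha^M\mid 1\forces\varphi(\check y,\check\gamma)\,\}$, which is in $M$ by separation. So $\HOD\of L$ in $M[G]$, by $\in$-induction.
\end{proof}

\section{The main theorem}\label{Section.Main}

Call an ordinal $\kappa$ \emph{correct} in $M$ if $V_\kappa^M\prec M$. This is meant externally, for formulas of standard length. Let us first isolate the obstacle to genericity.

\begin{theorem}\label{Theorem.Obstacle}
Let $M$ be an inner model of $N$, both satisfying $\ZFC$. If some unbounded class of ordinals $X$ is definable in $N$ and consists of ordinals correct in $M$, then $N$ is not a class-forcing extension of $M$.
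\end{theorem}

\begin{proof}
Suppose that $N=M[G]$, with $G\of\P$. Write $q\forces\check\beta\in X$ to mean that $q$ forces $\check\beta$ to satisfy the definition of $X$, using fixed names for any parameters. This relation and the order $\P$ are definable in $M$ from some parameter $a$. Working in $M$, for each condition $p$ let $\beta_p$ be the least ordinal $\beta$, if there is one, such that
$$p,a\in V_\beta\qquad\text{and}\qquad\text{some }q\leq p\text{ forces }\check\beta\in X.$$
The ordinal $\beta_p$ is definable in $M$ from $p$ and $a$, yet $V_{\beta_p}^M$ contains $p$ and $a$ and omits $\beta_p$. So $\beta_p$ is not correct in $M$, and hence $\beta_p\notin X$. It follows that $G$ is disjoint from the $M$-definable class
$$D=\{\,q\in\P\mid q\forces\check\beta_p\in X\text{ for some $p$ for which $\beta_p$ exists}\,\}.$$
The conditions that are in $D$ or have no extension in $D$ are dense, so some $p\in G$ has no extension in $D$.

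Since $X$ is unbounded, there is $\beta\in X$ with $p,a\in V_\beta^M$. Some condition in $G$ forces $\check\beta\in X$, and so does a common extension of that condition and $p$. Thus $\beta_p$ exists. But then, by the definition of $\beta_p$, some extension of $p$ is in $D$, a contradiction.
\end{proof}

It remains to find a model in which $S$ is such a class for $\HOD$.

\begin{theorem}\label{Theorem.Main}
If $\ZFC$ is consistent, then there is a countable model of $\ZFC+\HOD=L$ that is not a class-forcing extension of its $\HOD$.
\end{theorem}

\begin{proof}
Let $T$ be the theory consisting of $\ZFC$, the assertions ``$\HOD=L$'' and ``$S$ is unbounded,'' and, for each formula $\varphi$, the assertion
\begin{equation}\tag{$*_\varphi$}
\text{for every }\kappa\in S,\qquad L\models\forall\vec x\in V_\kappa\ \bigl(\varphi^{V_\kappa}(\vec x)\leftrightarrow\varphi(\vec x)\bigr).
\end{equation}
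Given finitely many formulas $\varphi$, take a countable $M\models\ZFC+V=L$ and let $C$ be the class of infinite cardinals $\kappa$ of $M$ such that $V_\kappa^M$ reflects each of them. This class is definable in $M$, and it is unbounded by the reflection theorem. The extension given by theorem~\ref{Theorem.Easton} satisfies $\ZFC$, ``$\HOD=L$,'' ``$S$ is unbounded'' and $(*_\varphi)$ for the given formulas.

By compactness, $T$ has a countable model $N$. There $S$ is a definable unbounded class of ordinals, each correct in $L^N=\HOD^N$. By theorem~\ref{Theorem.Obstacle}, $N$ is not a class-forcing extension of $\HOD^N$.
\end{proof}

This completes the proof of the main theorem.

\section{What the argument uses}\label{Section.Discussion}

Each finite part of $T$ was satisfied in a model that \emph{is} a class-forcing extension of its $\HOD$. There is no conflict here. To rule out a given forcing we need the members of $S$ to reflect the definition of $p\mapsto\beta_p$ for that forcing, and finitely many of the axioms $(*_\varphi)$ cannot cover every such definition. Nor is there a conflict with Friedman's positive result, since an ordinal that is correct in $\HOD$ need not reflect formulas that mention his predicate.

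The class $S$ does carry information about truth in $L$, so our model is a close relative of the one in~\cite{HamkinsReitz}. The proof, however, never has to extract this information. It does not construct a satisfaction class, check that one is amenable to $L$, or show that one is unique across forcing extensions, and the only forcing it performs is definable in the language of set theory. Theorem~\ref{Theorem.Obstacle} also applies directly when $0^\sharp$ exists, with $X$ the class of uncountable cardinals, and recovers the known fact that $L[0^\sharp]$ is not a class-forcing extension of $L$ (see~\cite{Friedman2000}).

Hamkins and Reitz obtain a transitive example from an inaccessible cardinal. This too follows from theorem~\ref{Theorem.Obstacle}, if we allow ourselves to force with a predicate.

\begin{theorem}[\cite{HamkinsReitz}]
If an inaccessible cardinal exists, then some transitive model of $\ZFC$ is not a class-forcing extension of its $\HOD$.
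\end{theorem}

\begin{proof}
If $\theta$ is inaccessible, then the cardinals of $L_\theta$ that are correct in $L_\theta$ form an unbounded subset of $\theta$, and $L_\theta$ satisfies $\ZFC$ in the language with a predicate for this set. Collapse a countable elementary substructure to a transitive structure $\langle M,\in,C\rangle$. Then $C$ is an unbounded class of cardinals correct in $M$. Easton's theorem allows a class parameter for which the $\ZFC$ schemes hold, so the proof of theorem~\ref{Theorem.Easton} gives a transitive $M[G]\models\ZFC$ in which $S=C$ and $\HOD=M$. Now apply theorem~\ref{Theorem.Obstacle}.
\end{proof}

\section{The mantle}\label{Section.Mantle}

A \emph{ground} is an inner model of $\ZFC$ over which the universe is a set-forcing extension. The \emph{mantle} is the intersection of the grounds, and it is first-order definable without parameters~\cite{FHR}. The corresponding theorem for the mantle requires only one more axiom in $T$.

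\begin{theorem}[\cite{HamkinsReitz}]
If $\ZFC$ is consistent, then some model of $\ZFC$ is a class-forcing extension neither of its $\HOD$ nor of its mantle.
\end{theorem}

\begin{proof}
We compute the mantle of the model $M[G]$ of theorem~\ref{Theorem.Easton} as in~\cite{HamkinsReitz}. For regular $\lambda$, the Easton product factors into the set forcing at coordinates $\leq\lambda$ and a ${\leq}\lambda$-closed tail. The tail extension $M[G^{>\lambda}]$ is thus a ground of $M[G]$, and it has no new subsets of any set of size at most $\lambda$ in $M$. Since $\lambda$ is arbitrary, every element of the mantle that is a subset of $M$ belongs to $M$. By $\in$-induction the mantle is contained in $M=L^{M[G]}$, which in turn is contained in every ground. So $T$ remains finitely satisfiable when we add the assertion that the mantle is $L$, and theorem~\ref{Theorem.Obstacle} applies to any model of the resulting theory.
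\end{proof}

\end{document}
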